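\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,cite,url}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\gr}{gr}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness conditions beyond aperiodicity]{Finiteness conditions for lattices of monoid varieties beyond aperiodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the subvariety lattice of a monoid variety is finite, satisfies the ascending chain condition, or satisfies the descending chain condition, in two classes of varieties with arbitrary subgroups.
For varieties that satisfy no identity $x^2\approx x^{2+m}$, the answer is equational.
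For varieties with central idempotents, it is equational outside one series of varieties, within which each condition reduces to the same condition for groups.
This extends, and at one point corrects, Gusev's classification for aperiodic monoids with central idempotents.
We also show that central idempotents cannot be replaced by commuting ones.
There is a finite monoid with commuting idempotents whose variety satisfies the ascending but not the descending chain condition, although it has only finitely many group subvarieties and finitely many aperiodic subvarieties.
\end{abstract}

\maketitle

\section{Background and overview}

A variety is \textit{small} if it has finitely many subvarieties.
It \textit{satisfies the ACC} [\textit{DCC}] if it contains no infinite strictly ascending [descending] chain of subvarieties.
The study of these properties for semigroups goes back to Evans~\cite{Evans}.
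For monoids, the survey~\cite[Section~7]{GLV} collects many examples, among them those of Jackson and Lee~\cite{JL} and of Gusev~\cite{Gusev-19}.

The first classification is due to Gusev~\cite{Gusev-25}.
It concerns the class $\mathbf A_\mathsf{cen}$ of monoids that have central idempotents and are \textit{aperiodic}, that is, have only trivial subgroups.
For each of the three conditions he lists four series of varieties, and he deduces that a subvariety of $\mathbf A_\mathsf{cen}$ with the ACC is small.
More recently, Cross varieties (small, finitely based and finitely generated ones) have been described among $J$-trivial monoids by Gusev, Lee and Zhang~\cite{GLZ} and among all aperiodic monoids by Gusev~\cite{Gusev-26}.

There is a good reason for assuming aperiodicity in these works: Kozhevnikov~\cite{Kozhevnikov} found continuum many small varieties of periodic groups.
Once groups are admitted, the most one can ask for is a classification modulo group varieties.
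We obtain such a classification for all varieties with central idempotents.
For varieties that satisfy no identity $x^2\approx x^{2+m}$ we remove both hypotheses of~\cite{Gusev-25}, and here no question about groups remains.
Our list contains a variety that has no counterpart in~\cite{Gusev-25}.
It is needed already within $\mathbf A_\mathsf{cen}$, so the lists of~\cite{Gusev-25} have to be enlarged (Example~\ref{E: missing}).
Accordingly, our proofs do not use the results of that paper.

One would like to have two statements for arbitrary monoid varieties: that smallness is decided by the group subvarieties and the aperiodic ones, and that the ACC implies smallness whenever the groups cause no trouble.
We disprove both by means of a finite monoid with commuting idempotents.
In particular, this gives a finitely generated answer to~\cite[Question~7.8]{GLV}, which asks for a monoid variety with the ACC and without the DCC.
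For semigroups, such a variety was found by Sapir~\cite{Sapir}.
Our construction is inspired by Bryant's finite pointed group with no finite basis of laws~\cite{Bryant} and by the remark of Aichinger and Mayr~\cite{AM} that it separates the two chain conditions for pointed groups.

Section~\ref{S: main} states the results and Section~\ref{S: prelim} collects the tools.
Section~\ref{S: aux} contains the technical work, and Section~\ref{S: proof} completes the proofs.

\section{Our main results}
\label{S: main}

Words are elements of the free monoid over a countable alphabet and are written in bold.
A letter is \textit{simple} in a word if it occurs there exactly once and \textit{multiple} if it occurs at least twice.
The superscript $\delta$ denotes the left-right dual of an identity or a variety.
We write $\var\Gamma$ for the variety defined by a set $\Gamma$ of identities, and $\mathbf V\Gamma$ for $\mathbf V\cap\var\Gamma$.
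A variety \textit{has central idempotents} if all its members do.
Put
\[
\sigma_1\colon xyzxty\approx yxzxty,\qquad
\sigma_2\colon xzytxy\approx xzytyx,\qquad
\sigma_3\colon xzxyty\approx xzyxty.
\]
In the next systems of identities, $\mathbf p,\mathbf q,\mathbf r,\mathbf s$ range over all words such that every letter of $\mathbf q$ is multiple in the left-hand side:
\begin{align*}
\Sigma&\colon\ \mathbf p\,xy\,\mathbf s\,x\mathbf qy\,\mathbf r\approx\mathbf p\,yx\,\mathbf s\,x\mathbf qy\,\mathbf r,\ \text{ and the dual identities};\\
\Theta_k&\colon\ \mathbf p\,x\mathbf qx^k\,\mathbf r\approx\mathbf p\,\mathbf qx^{k+1}\,\mathbf r\qquad(k=1,2);\\
\Xi&\colon\ \mathbf p\,xy\,\mathbf qx\,\mathbf r\approx\mathbf p\,yx\,\mathbf qx\,\mathbf r\ \text{ with $y$ at least twice in $\mathbf r$, and the dual identities}.
\end{align*}
We call the varieties
\[
\mathbf O:=\var\{\sigma_2,\sigma_3\},\qquad
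\mathbf P:=\var\{\Sigma,\Theta_1\},\qquad
\mathbf J:=\var\{\sigma_3,\Sigma,\Theta_2,\Xi\}
\]
and their duals \textit{basic}.
For $n\ge1$, let
\begin{gather*}
\pi_n\colon x^n\approx x^{2n},\qquad
\alpha_n\colon x^nyzx^n\approx x^nyx^nzx^n,\qquad
\gamma_n\colon xyx^n\approx x^{n+1}yx^n,\\
\nu_n\colon \Bigl(\prod_{i=1}^nxs_i\Bigr)x\Bigl(\prod_{i=1}^nt_ix\Bigr)\approx\Bigl(\prod_{i=1}^nxs_i\Bigr)x^{n+1}\Bigl(\prod_{i=1}^nt_ix\Bigr),\\
\lambda_n\colon xy\prod_{i=1}^n(s_ixt_iy)\approx yx\prod_{i=1}^n(s_ixt_iy).
\end{gather*}
Finally, for $m\ge2$, let
\[
\mathbf C_m:=\var\{xyx\approx x^{m+1}yx\approx xyx^{m+1},\ x^my^m\approx y^mx^m\}.
\]
The groups in a periodic variety $\mathbf V$ form a subvariety, denoted by $\gr\mathbf V$.

\begin{theorem}
\label{T: small}
Let $\mathbf V$ be a monoid variety such that either
\begin{itemize}
\item[\textup{(a)}] $\mathbf V$ satisfies no identity $x^2\approx x^{2+m}$ with $m\ge1$, or
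\item[\textup{(b)}] $\mathbf V$ has central idempotents and is contained in no $\mathbf C_m$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\mathbf V$ is small;
\item[\textup{(ii)}] $\mathbf V$ satisfies the ACC;
\item[\textup{(iii)}] $\mathbf V$ lies in a basic variety and, for some $n$, satisfies $\pi_n$, $\nu_n$ and one of the systems
\begin{equation}
\label{four}
\{\alpha_n\},\qquad\{\lambda_n,\lambda_n^\delta\},\qquad\{\sigma_2,\sigma_3,\gamma_n\},\qquad\{\sigma_1,\sigma_3,\gamma_n^\delta\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}
\label{T: DCC}
A monoid variety with property \textup{(a)} or \textup{(b)} satisfies the DCC if and only if it lies in a basic variety.
\end{theorem}

The varieties excluded in (b) are covered by the next result, which does not require the idempotents to be central.

\begin{theorem}
\label{T: groups}
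A subvariety $\mathbf V$ of $\mathbf C_m$ is small \textup{[}satisfies the ACC, satisfies the DCC\textup{]} if and only if $\gr\mathbf V$ has the same property.
\end{theorem}

A locally finite variety with the ACC is finitely generated, and a finite group generates a small variety~\cite{OP}.
So we obtain the following.

\begin{corollary}
\label{C: ACC}
Let $\mathbf V$ be a monoid variety with the ACC.
If $\mathbf V$ has property \textup{(a)}, or if it has central idempotents and its groups are locally finite, then $\mathbf V$ is small.\qed
\end{corollary}

The corollary fails for commuting idempotents.
Likewise, Theorem~\ref{T: groups} fails if the identity $xyx\approx x^{m+1}yx$ is dropped from the definition of $\mathbf C_m$.

\begin{theorem}
\label{T: example}
There is a finite monoid with commuting idempotents that satisfies $xyx\approx xyx^{25}$ and generates a variety $\mathbf W$ such that:
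\begin{itemize}
\item[\textup{(i)}] $\mathbf W$ satisfies the ACC and violates the DCC;
\item[\textup{(ii)}] $\mathbf W$ has finitely many group subvarieties and finitely many aperiodic subvarieties.
\end{itemize}
\end{theorem}

We do not classify the remaining varieties, namely those that satisfy some $x^2\approx x^{2+m}$, have non-central idempotents and lie in no $\mathbf C_m$.
We close this section by showing that $\mathbf J$ cannot be omitted even in the setting of~\cite{Gusev-25}.

\begin{example}
\label{E: missing}
Let $M$ be the Rees quotient of the free monoid by the ideal of words that are factors of neither $yx^2ty$ nor $ytx^2y$.
Then $M\in\mathbf A_\mathsf{cen}$.
Each identity among $\Theta_2,\Xi,\pi_3,\nu_3,\alpha_3$ has a letter that occurs at least three times on both sides and whose deletion makes the identity trivial.
Hence these identities hold in $M$.

A substitution refuting $\sigma_3$ or an identity of $\Sigma$ in $M$ would have to map $\{x,y\}$ onto $\{x,y\}$.
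This is impossible.
In each of the two words, $x$ and $y$ are adjacent only once, the adjacent occurrences are both first or both last, and the other $y$ is cut off by $t$.
Thus $M\in\mathbf J$, and $M$ generates a small variety by Theorem~\ref{T: small}.

On the other hand, every variety listed in Theorems~2.1 and~2.2 of~\cite{Gusev-25} satisfies $xyxty\approx yx^2ty$ or $ytxyx\approx ytx^2y$, and $M$ violates both identities.
The source of the discrepancy is the proof of~\cite[Lemma~4.9]{Gusev-25}.
It asserts that the Rees quotient associated with $z_1t_1xz_2z_1xt_2z_2$ lies in the variety generated by $M$, whereas that monoid violates $\sigma_3$.
\end{example}

\section{Preliminaries}
\label{S: prelim}

\subsection{Words, identities, deduction}

Words $\mathbf u,\mathbf v$ are \textit{equivalent} in a variety if it satisfies $\mathbf u\approx\mathbf v$.
An \textit{isoterm} is a word equivalent only to itself.
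To \textit{apply} $\mathbf u\approx\mathbf v$ is to replace a factor $\varphi(\mathbf u)$ by $\varphi(\mathbf v)$, or conversely, where $\varphi$ is a substitution.
By Birkhoff's theorem, every consequence of a set of identities is obtained by finitely many applications.
Substitutions may delete letters, and a simple letter may absorb an arbitrary word.

If $t_1,\dots,t_r$ are all the simple letters of $\mathbf u=\mathbf u_0t_1\mathbf u_1\cdots t_r\mathbf u_r$, then the $\mathbf u_i$ are the \textit{blocks} of $\mathbf u$.
A variety is \textit{completely regular} if it satisfies some $x\approx x^{k+1}$, $k\ge1$.
In any other variety $x$ is an isoterm.
Consequently, in a variety that is neither completely regular nor commutative, equivalent words have the same multiple letters and the same sequence of simple letters, so their blocks correspond.
If $xyx$ is an isoterm, then moreover a letter with exactly two occurrences, lying in different blocks, keeps these occurrences in these blocks.

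An occurrence of a letter is \textit{middle} if it is neither the first nor the last.
A multiple letter is \textit{local} if all its occurrences lie in one block.
It is \textit{gathered} if in each block its occurrences are consecutive; they then form an \textit{island}.
We write $\mathbf u[x]$ and $\mathbf u[x,y]$ for the result of deleting all other multiple letters from $\mathbf u$.
An identity
\begin{equation}
\label{rigid}
x^{e_0}t_1x^{e_1}\cdots t_rx^{e_r}\approx x^{f_0}t_1x^{f_1}\cdots t_rx^{f_r}\qquad(r,e_i,f_i\ge0)
\end{equation}
is called \textit{rigid}.
If $x$ is gathered in $\mathbf u$, then a rigid identity $\mathbf u[x]\approx\mathbf v[x]$ can be applied to $\mathbf u$.
It changes only the islands of $x$, and a new island may be placed anywhere in its block.

The identity $\sigma_3$ interchanges two adjacent occurrences if one of them is not first and the other is not last.
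The following facts are immediate consequences.

\begin{lemma}
\label{L: sigma3}
Modulo $\sigma_3$, the following hold.
\begin{itemize}
\item[\textup{(i)}] A middle occurrence commutes with any adjacent occurrence of a multiple letter.
\item[\textup{(ii)}] A letter can be gathered, without moving the other letters, if it is not local or if its block contains at most one occurrence of another letter.
\item[\textup{(iii)}] Each block can be arranged to list the first, the middle and the last occurrences in this order. So a word is determined by its sequence of simple letters and, for each block, the multiplicities of the letters, the order of the first occurrences and the order of the last occurrences.\qed
\end{itemize}
\end{lemma}

\subsection{Group words}
\label{SS: group words}

Suppose that a monoid satisfies
\begin{equation}
\label{half}
xyx\approx xyx^{m+1},\qquad x^my^m\approx y^mx^m\qquad(m\ge2).
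\end{equation}
Its idempotents are the $m$th powers and they commute.
If $a=aba$, then $a=a^{m+1}$.
Hence the elements $a^{m+1}$ form an inverse submonoid that is a union of groups.
This is a Clifford monoid, so the idempotents are central in it.

Let $F$ be the free group on our alphabet, and $F(C)$ its subgroup generated by a finite set $C$ of letters.
For $c\in F(C)$, let $c_C$ be the word obtained from $c$ by replacing $x$ with $x^{m+1}$ and $x^{-1}$ with $x^{2m-1}$, and multiplying by $\prod_{x\in C}x^m$.
We call it a \textit{group word over} $C$, and omit the subscript when it is clear.
Modulo~\eqref{half} we have $c_Cd_C\approx(cd)_C$.
A variety $\mathbf U$ satisfying~\eqref{half} satisfies $c_C\approx1_C$ exactly when $c$ is a law of $\gr\mathbf U$.

\subsection{Some known results}

Besides the Oates--Powell theorem~\cite{OP} quoted above, we need three results.
Order the finite sequences of elements of $\{0,1,2,\dots\}^d$ by declaring one sequence to be below another if it is termwise below a subsequence of it.

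\begin{lemma}[Higman~\cite{Higman}]
\label{L: Higman}
This is a well-quasi-order.
Thus every infinite sequence in it has an infinite non-decreasing subsequence, and every ascending chain of upward closed sets stabilizes.\qed
\end{lemma}

\begin{lemma}[see~\cite{SB}]
\label{L: antichain}
There are permutations $\rho_1,\rho_2,\dots$ such that, for $k\ne\ell$, no subsequence of $\rho_k$ is order-isomorphic to $\rho_\ell$.\qed
\end{lemma}

Let $A$ be a finite non-empty set and $B$ a finite group.
A \textit{clonoid} from $A$ to $B$ is a sequence of subgroups $H_k\le B^{A^k}$, $k\ge1$, such that for all $f\in H_k$ and $i_1,\dots,i_k\in\{1,\dots,\ell\}$ the function $(a_1,\dots,a_\ell)\mapsto f(a_{i_1},\dots,a_{i_k})$ lies in $H_\ell$.

\begin{lemma}[Aichinger and Mayr~{\cite[Section~5]{AM}}]
\label{L: AM}
There is no infinite strictly descending chain of clonoids from $A$ to $B$.\qed
\end{lemma}

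\section{Several auxiliary results}
\label{S: aux}

\subsection{Identities forced by a chain condition}

Call $\mathbf V$ \textit{wild} if there are identities $\mathbf u_k\approx\mathbf v_k$, $k\ge1$, none of which holds in the subvariety of $\mathbf V$ defined by the others.
Different sets of these identities define different subvarieties, so a wild variety violates both chain conditions.
To prove wildness it suffices to find, for each $\ell$, a union of $\mathbf V$-classes that contains $\mathbf u_\ell$, omits $\mathbf v_\ell$, and is closed under applications of $\mathbf u_k\approx\mathbf v_k$ for all $k\ne\ell$.
This technique is standard (cf.~\cite{JL,Gusev-19}).
The words we use are variations on the words $\mathbf a_{n,m}[\rho]$ and $\mathbf c_{n,m,k}[\rho]$ of~\cite{Gusev-25}.

A \textit{frame} is a word $\mathbf p\mathbf q\mathbf r$ in which
\[
\mathbf p=s_0b_1s_1\cdots b_is_i,\qquad\mathbf r=t_0a_1t_1\cdots a_jt_j,
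\]
the displayed letters are distinct, the $s$'s and $t$'s are simple, and $\mathbf q$ contains each \textit{left letter} $b_1,\dots,b_i$ and each \textit{right letter} $a_1,\dots,a_j$ exactly once.
Every other letter of $\mathbf q$ is required to occur in it exactly twice and is called a \textit{twin}.
The block $\mathbf q$ is \textit{central} and the other blocks are \textit{outer}.
We refer to the frame by $\mathbf q$, and write $\fr{\mathbf w}$ for $\mathbf p\mathbf w\mathbf r$.
When letters are added to or deleted from a frame, $\mathbf p$ and $\mathbf r$ change accordingly, but the two simple letters bounding the central block are always retained.
A frame is \textit{linear} if it has no twins.
A linear frame is \textit{alternating} if left and right letters alternate in $\mathbf q$.

Fix a frame and a place in $\mathbf q$.
The $k$th \textit{padding} $\mathbf q_k$ is obtained by inserting at this place $|\rho_k|$ new left letters.
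Their first occurrences are put at the beginning of $\mathbf p$, and the orders of their first and second occurrences differ by the permutation $\rho_k$ of Lemma~\ref{L: antichain}.
When we work with alternating frames, we interleave new right letters so that $\mathbf q_k$ is alternating too.

\begin{lemma}
\label{L: pattern}
Let $\mathbf u$ be obtained from $\fr{\mathbf q_k}$ by inserting other letters.
Let $\mathbf w$ be a word that agrees with $\fr{\mathbf q_\ell}$ when both are restricted to the left letters and the simple letters of $\fr{\mathbf q_\ell}$.
If $\varphi(\mathbf u)$ is a factor of $\mathbf w$ and its part $\varphi(\mathbf q_k)$ contains the second occurrences of all left letters, then $k=\ell$.
\end{lemma}

\begin{proof}
For a left letter $b$ of $\mathbf q_\ell$, let $b'$ be the letter of $\mathbf q_k$ whose image covers the second occurrence of $b$.
The image of the other occurrence of $b'$ covers the first occurrence of $b$.
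The image of a multiple letter contains no simple letter of $\mathbf w$.
It follows that $b'$ is a left letter and that $b\mapsto b'$ is injective.
This map preserves the order of the first occurrences and the order of the second ones.
In the former order the old left letters come last, and there are equally many of them in both frames.
So new letters go to new letters, and $\rho_\ell$ embeds in $\rho_k$.
\end{proof}

\begin{lemma}
\label{L: general}
Call an identity in $\Theta_1$ or $\Sigma$ \textup{linear} if $\mathbf q$ contains no repeated letter and neither of the distinguished letters $x,y$.
\begin{itemize}
\item[\textup{(i)}] The linear identities in $\Theta_1$ imply $\Theta_1$.
\item[\textup{(ii)}] Together with $\Theta_1$, $\Theta_1^\delta$ or $\sigma_3$, the linear identities in $\Sigma$ imply $\Sigma$.
\item[\textup{(iii)}] The identities $\sigma_3$ and $\xi\colon x^2yty\approx yx^2ty$ imply $\Theta_1$.
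\end{itemize}
\end{lemma}

\begin{proof}
(i) Use induction on $|\mathbf q|$; we suppress $\mathbf p$ and $\mathbf r$.
If $\mathbf q=\mathbf q'x\mathbf q''$, then $x\mathbf qx\approx\mathbf q'x^2\mathbf q''x\approx\mathbf qx^2$.
If $\mathbf q=\mathbf q'z\mathbf q''z\mathbf q'''$, then
\[
x\mathbf qx\approx x\mathbf q'\mathbf q''z^2\mathbf q'''x\approx zx\mathbf q'\mathbf q''z\mathbf q'''x\approx z\mathbf q'\mathbf q''z\mathbf q'''x^2\approx\mathbf q'\mathbf q''z^2\mathbf q'''x^2\approx\mathbf qx^2.
\]

(ii) By duality, consider the displayed form of $\Sigma$.
Shortening $\mathbf q$, we may assume that it contains neither $x$ nor $y$.
If a letter is repeated in $\mathbf q$, then $\Theta_1$ or $\Theta_1^\delta$ moves one of its occurrences just outside $x\mathbf qy$.
Likewise, $\sigma_3$ moves the leftmost non-last occurrence in $\mathbf q$ just in front of $x\mathbf qy$.
Now apply the induction hypothesis and undo the move.

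(iii) Let $\mathbf q$ be a linear frame, and let $\mathbf q'$ and $\mathbf q''$ consist of its left and its right letters, respectively.
Then $\fr{x\mathbf qx}\approx\fr{\mathbf q'x^2\mathbf q''}\approx\fr{\mathbf q'\mathbf q''x^2}\approx\fr{\mathbf qx^2}$, where the first and last steps use only $\sigma_3$.
Now (i) applies.
\end{proof}

\textit{Until the end of this subsection, $\mathbf V$ is a variety that is not wild and for which $xyx$ is an isoterm.}

\begin{lemma}
\label{L: swap}
If $\mathbf V$ lies in neither $\mathbf O$ nor $\mathbf O^\delta$, then it satisfies the linear identities in $\Sigma$.
\end{lemma}

\begin{proof}
By duality, it suffices to prove $\mathbf u\approx\mathbf v$, where $\mathbf u$ and $\mathbf v$ arise from $\fr{x\mathbf qy}$, for a linear frame $\mathbf q$, by inserting in $\mathbf p$ an additional block $xy$ or $yx$, respectively.
If $\sigma_3$ fails, add letters so that $\mathbf q$ is alternating and begins and ends with right letters.
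If $\sigma_3$ holds, then $\sigma_2$ fails.
In this case $\sigma_3$ moves the right letters out of $x\mathbf qy$, so we may assume that $\mathbf q$ is a non-empty product of left letters.
Pad the frame keeping its form, and let $\mathbf u_k,\mathbf v_k$ be the resulting words.

Suppose that $\mathbf u\approx\mathbf v$ fails.
Then so does every $\mathbf u_k\approx\mathbf v_k$.
A word equivalent to $\mathbf u_k$ is obtained by permuting letters within blocks.
Two neighbours in the central block keep their order, since otherwise we would get $\sigma_3$ in the first case and $\sigma_2$ in the second.
Hence $\mathbf u_k$ is an isoterm.

Let $\varphi(\mathbf u_k)$ or $\varphi(\mathbf v_k)$ be a factor of $\mathbf u_\ell$, with $\varphi(x),\varphi(y)\ne1$.
A letter of $\varphi(x)$ and a letter of $\varphi(y)$ are distinct and share two blocks of $\mathbf u_\ell$, so they are $x$ and $y$ in some order.
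Thus $\varphi(x\mathbf q_ky)=x\mathbf q_\ell y$, and $k=\ell$ by Lemma~\ref{L: pattern}.
So $\mathbf V$ is wild, a contradiction.
\end{proof}

\begin{lemma}
\label{L: square}
For every linear frame $\mathbf q$, the word $\fr{x\mathbf qx}$ is equivalent in $\mathbf V$ to a word with the factor $x^2$.
\end{lemma}

\begin{proof}
If $\sigma_3$ holds, this was seen in the proof of Lemma~\ref{L: general}(iii).
Let $\sigma_3$ fail.
Then alternating frames are isoterms, and it suffices to treat them.
Suppose that $\mathbf q$ is a shortest alternating counterexample.
Take an alternating frame that begins with a copy $\mathbf q'$ of $\mathbf q$ and ends with a disjoint copy $\mathbf q''$.
Let $\mathbf q_k$ be its paddings at a place between the copies.
We claim that $\mathbf u_k:=\fr{x\mathbf q_kx}$ is an isoterm.

Let $\mathbf w$ be equivalent to $\mathbf u_k$.
Deleting $x$ from $\mathbf w$ gives $\fr{\mathbf q_k}$.
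Deleting the letters of the frame outside $\mathbf q'$ or outside $\mathbf q''$ gives words $\mathbf w'$ and $\mathbf w''$ equivalent to copies of $\fr{x\mathbf qx}$.
So no word equivalent to $\mathbf w$, $\mathbf w'$ or $\mathbf w''$ has the factor $x^2$.

An outer block of $\mathbf w$ contains at most one letter other than $x$, and this letter is deleted in $\mathbf w'$ or in $\mathbf w''$.
Hence such a block contains at most one $x$.
The central block contains at least two, since otherwise $x$ is gathered and $\mathbf w[x]\approx\mathbf u_k[x]$ produces $x^2$.
By the minimality of $\mathbf q$, two consecutive $x$'s in the central block of $\mathbf w'$ enclose all of $\mathbf q'$, and similarly for $\mathbf w''$.
Thus the central block of $\mathbf w$ is $x\mathbf q_kx$.
Therefore $\mathbf w=\psi(\mathbf u_k)$, where $\psi$ only attaches $x$'s to simple letters.
If $\mathbf w\ne\mathbf u_k$, then the equivalent word $\psi^2(\mathbf u_k)$ has the factor $x^2$.
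This proves the claim.

Suppose that $\mathbf u_k\approx\fr{x\mathbf q_kx^2}$ applies to $\mathbf u_\ell$ with $\varphi(x)\ne1$.
Only $x$ is repeated in a block of $\mathbf u_\ell$, so $\varphi(x)=x$ and $\varphi(\mathbf q_k)=\mathbf q_\ell$.
By Lemma~\ref{L: pattern}, $k=\ell$.
So $\mathbf V$ is wild, a contradiction.
\end{proof}

\begin{lemma}
\label{L: J}
Suppose that $x^2$ is an isoterm for $\mathbf V$, and that $\mathbf V$ satisfies $\sigma_3$ and $\Sigma$ but neither $\xi$ nor $\xi^\delta$.
Then $\mathbf V$ lies in $\mathbf J$ or $\mathbf J^\delta$.
\end{lemma}

\begin{proof}
Modulo $\sigma_3$, each of $\sigma_1$, $\sigma_2$ and $x^2t\approx tx^2$ implies $\xi$ or $\xi^\delta$, so all three fail in $\mathbf V$.
Consider a frame with some further letters inserted.
Passing to an equivalent word preserves:
\begin{itemize}
\item the blocks occupied by any letter with exactly two occurrences;
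\item the order of the left letters, and that of the right letters, in the central block;
\item for a letter with exactly two occurrences, both central, the position of the first one relative to each right letter and of the second one relative to each left letter.
\end{itemize}
The last statement holds because $\fr{xax}\approx\fr{x^2a}\not\approx\fr{ax^2}$ for a right letter $a$, and dually.

Call a frame \textit{guarded} if it has the form $az^2\mathbf q'b$, where $a$ is a right letter and $b$ is a left letter.
We pad such frames just before $b$, with left letters only.
By the above, the central block of any equivalent word has the following property.
\begin{itemize}
\item[$(\ast)$] All left letters follow $a$. Among the letters of the frame, $a$ is the earliest first occurrence and $b$ is the latest last occurrence.
\end{itemize}

\smallskip
\noindent\textit{Step }1. \textit{Up to duality, $\mathbf V$ satisfies}
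\begin{equation}
\label{A}
\fr{xa\mathbf qx^2}\approx\fr{ax\mathbf qx^2}
\end{equation}
\textit{for every frame $a\mathbf q$ in which $a$ is a right letter.}

Suppose that both this statement and its dual fail.
Combining two counterexamples gives a guarded frame whose paddings $\mathbf q_k$ have the following property.
In the word $\mathbf u_k:=\fr{x\mathbf q_kx^2}$ the factor $xa$ cannot be reversed, and in the equivalent word $\fr{x^2\mathbf q_kx}$ the factor $bx$ cannot be reversed.

We claim that in every word $\mathbf w$ equivalent to $\mathbf u_k$, the letter $x$ occurs only in the central block, the first $x$ precedes $a$, and the last $x$ follows $b$.
If $x$ occurs in an outer block, we gather it by Lemma~\ref{L: sigma3}(ii) and apply $\mathbf w[x]\approx\mathbf u_k[x]$.
Then $x$ forms a single island in the central block, which violates one of the other two conditions.
So it suffices to refute the case where $x$ is confined to the central block and $a$ precedes the first $x$; the case of $b$ is dual.
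Here $\mathbf w\approx\fr{a\mathbf w'}$ for some $\mathbf w'$, by $(\ast)$ and $\sigma_3$.
Delete $a$ from the identity $\mathbf u_k\approx\fr{a\mathbf w'}$ and put it back by a substitution for simple letters, now at the front of the central block on both sides.
The result shows that $xa$ can be reversed in $\mathbf u_k$.
This proves the claim.

Suppose that $x$ has exactly three occurrences in all words equivalent to the $\mathbf u_\ell$.
If $\mathbf u_k\approx\fr{x\mathbf q_kx^3}$ applies to a word equivalent to $\mathbf u_\ell$ with $\varphi(x)\ne1$, then $\varphi(x)=x$.
By the claim, $\varphi(\mathbf q_k)$ contains all left letters, so $k=\ell$ and $\mathbf V$ is wild.

Hence some $\mathbf u_\ell$ is equivalent to a word with more than three $x$'s.
Then $\mathbf V$ satisfies $x^3\approx x^{3+n}$ for some $n\ge3$; put $\mathbf e:=x^n$.
By the claim and $\sigma_3$, the central block of that word can be made to begin with $x^3$.
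Therefore
\[
\mathbf u_\ell\approx\fr{\mathbf ex\mathbf q_\ell x^2}\approx\fr{x^2\mathbf q_\ell x\mathbf e}.
\]
Write $\mathbf q_\ell=a\mathbf q''$.
If $\fr{\mathbf ea}\approx\fr{a\mathbf e}$ held, we would get
\[
\mathbf u_\ell\approx\fr{\mathbf exa\mathbf q''x^2}\approx\fr{\mathbf eax\mathbf q''x^2}\approx\fr{a\mathbf ex\mathbf q''x^2}\approx\fr{ax\mathbf q''x^2},
\]
the last step being the first one with $a$ deleted.
So $\fr{\mathbf ea}\not\approx\fr{a\mathbf e}$ and, dually, $\fr{\mathbf eb}\not\approx\fr{b\mathbf e}$.
Since $\fr{\mathbf ea\mathbf e}\approx\fr{\mathbf ea}$ and $\fr{\mathbf eb\mathbf e}\approx\fr{b\mathbf e}$, the identities $t\mathbf e\approx\mathbf et\mathbf e$ and $\mathbf et\approx\mathbf et\mathbf e$ fail as well.

Now let $az^2\mathbf h_k$ be the paddings of the frame $az^2b$, and put
\[
\mathcal W_\ell:=\{\fr{xaz^c\mathbf h_\ell x}\mid c\ge2\}.
\]
Substituting $\mathbf e$ for $z$ shows that, on passing to an equivalent word, $z$ cannot leave the central block, appear before $a$, or appear after a left letter there.
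So $\mathcal W_\ell$ is a union of $\mathbf V$-classes.
Apply $\fr{xaz^2\mathbf h_kx}\approx\fr{xaz^2\mathbf h_kx^2}$ to a word in $\mathcal W_\ell$, with $\varphi(x)\ne1$.
Only $x$ and $z$ can occur in $\varphi(x)$.
If $x$ occurs, then $k=\ell$ by Lemma~\ref{L: pattern}.
Otherwise only the exponent of $z$ changes, and the result lies in $\mathcal W_\ell$.
Thus $\mathbf V$ is wild, a contradiction.

\smallskip
\noindent\textit{Step }2. \textit{The identities~\eqref{A} yield $\Theta_2$.}

It suffices to prove $\mathbf p\,xa\mathbf qx^2\,\mathbf r\approx\mathbf p\,ax\mathbf qx^2\,\mathbf r$ for arbitrary words in which $a\ne x$ and all letters of $a\mathbf q$ are multiple.
Use induction on $|\mathbf q|$.
If $a$ occurs in $\mathbf p$ or in $\mathbf q$, use $\sigma_3$ or $\Sigma$.
An $x$ in $\mathbf q$ is middle and can be moved out to the right.
If some $z$ occurs three times in $\mathbf q$, we may assume that $\mathbf q=\mathbf q'z\mathbf q''z^2\mathbf q'''$.
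The induction hypothesis lets us move the first of these $z$'s in front of $xa$, interchange $x$ and $a$, and move $z$ back.
In the remaining case the identity is an instance of~\eqref{A}.

\smallskip
\noindent\textit{Step }3. \textit{$\mathbf V$ satisfies $\Xi$.}

By duality, consider the displayed form of $\Xi$.
We may assume that $x$ does not occur in $\mathbf q$.
If $y$ does, then $\Sigma$ applies.
If a letter occurs three times in $\mathbf q$, then $\Theta_2$ or $\Theta_2^\delta$ moves one of its occurrences out of $xy\mathbf qx$.
So it suffices to prove $\fr{xy\mathbf qx}\approx\fr{yx\mathbf qx}$ for a frame $\mathbf q$, with two additional blocks $y$ inserted in $\mathbf r$.
Adding letters, we may assume that the frame is guarded and that the second $a$ precedes these two blocks.
Suppose that the identity fails, and let $\mathbf u_k\approx\mathbf v_k$ be its padded versions.

In every word $\mathbf w$ equivalent to $\mathbf u_\ell$, some $y$ precedes the first $a$.
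Indeed, otherwise we gather $y$ in $\mathbf w[a,y]$, apply $\mathbf w[y]\approx\mathbf u_\ell[y]$, and obtain $\fr{ya}\approx\fr{ay}$, with the two additional blocks.
Substituting $x$ for $a$ then gives $\mathbf u_\ell\approx\mathbf v_\ell$.

Apply $\mathbf u_k\approx\mathbf v_k$ non-trivially to such a word $\mathbf w$.
Then $\varphi(y)$ is a power of $y$, because no other letter occurs three times.
The word $\varphi(x)$ consists of letters repeated in a block, so it contains $x$ or a twin.
If it contains $x$, then all left letters lie in $\varphi(\mathbf q_k)$, and $k=\ell$.
If it contains a twin, then the two factors being interchanged lie after the first $a$.
So the occurrences of $y$ that are moved are middle, and the step follows from $\sigma_3$.
Thus the class of $\mathbf u_\ell$ is closed under the identities with $k\ne\ell$, and $\mathbf V$ is wild, a contradiction.
\end{proof}

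\begin{proposition}
\label{P: basic}
If $x^2$ is an isoterm for $\mathbf V$, or if $\mathbf V$ has central idempotents, then $\mathbf V$ lies in a basic variety.
\end{proposition}

\begin{proof}
By Lemma~\ref{L: swap}, we may assume that the linear identities in $\Sigma$ hold.
By Lemma~\ref{L: general}, we are done as soon as the linear identities in $\Theta_1$ or in $\Theta_1^\delta$ hold.

\smallskip
\noindent\textit{Case }1: $x^2$ is not an isoterm.
Then $x^2\approx x^{2+m}$ holds for some $m\ge2$, and $x^m$ is central.
Let $\mathbf q$ be a linear frame.
By Lemma~\ref{L: square}, the word $x^m$ can be inserted anywhere in $\fr{x\mathbf qx}$.
Insert it next to the outer occurrence of each letter of $\mathbf q$.
Then the linear identities in $\Sigma$ move $x$ through $\mathbf q$.
Removing the inserted powers, we get $\fr{\mathbf qx^2}$.

\smallskip
\noindent\textit{Case }2: $x^2$ is an isoterm and $\sigma_3$ fails.
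Suppose that $\fr{x\mathbf q'x}\not\approx\fr{\mathbf q'x^2}$ and $\fr{x\mathbf q''x}\not\approx\fr{x^2\mathbf q''}$ for some linear frames.
Embed these in an alternating frame $\mathbf q$, with $\mathbf q'$ before $\mathbf q''$.
By Lemma~\ref{L: square}, $\fr{x\mathbf qx}$ is equivalent to $\fr{\mathbf q}$ with one factor $x^2$ inserted.
We may assume that this factor is in the central block, since otherwise $x^2t\approx tx^2$ holds.
It follows all of $\mathbf q'$ or precedes all of $\mathbf q''$, and deleting letters gives a contradiction.

\smallskip
\noindent\textit{Case }3: $x^2$ is an isoterm and $\sigma_3$ holds.
Then $\Sigma$ holds by Lemma~\ref{L: general}(ii), and either Lemma~\ref{L: general}(iii), its dual, or Lemma~\ref{L: J} applies.
\end{proof}

\subsection{Identities defining subvarieties of the basic varieties}

A \textit{swap identity} has the form
\begin{equation}
\label{swap}
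\mathbf g\,x^ay^b\,\mathbf h\approx\mathbf g\,y^bx^a\,\mathbf h,\qquad
\mathbf g=\prod_{i=1}^kx^{e_i}y^{f_i}t_i,\quad\mathbf h=\prod_{i=k+1}^{k+\ell}t_ix^{e_i}y^{f_i},
\end{equation}
where $a,b\ge1$ and $k,\ell,e_i,f_i\ge0$.
For $\mathbf O$ and $\mathbf P$, the next result is essentially due to Lee~\cite{Lee} and Gusev~\cite[Proposition~4.5]{Gusev-25}, respectively.

\begin{proposition}
\label{P: elementary}
Every subvariety $\mathbf U$ of a variety $\mathbf B\in\{\mathbf O,\mathbf P,\mathbf J\}$ is defined within $\mathbf B$ by rigid identities and swap identities.
If $\mathbf B=\mathbf O$, one may require $\mathbf g$ to be empty.
Otherwise one may require that no block of $\mathbf g$ or $\mathbf h$ contain both $x$ and $y$.
\end{proposition}

\begin{proof}
A commutative variety is defined by $xy\approx yx$ and identities $x^e\approx x^f$.
Let $\mathbf U$ be non-commutative and let it satisfy $\mathbf u\approx\mathbf v$.
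The groups in $\mathbf B$ are abelian, so $\mathbf U$ is not a group variety, and $\mathbf u$ and $\mathbf v$ contain the same letters.
If $\mathbf U$ is completely regular, use $x\approx x^{k+1}$ to make all letters multiple.
In any case we may assume that $\mathbf u$ and $\mathbf v$ have the same sequence of simple letters.

Let $\mathbf B\in\{\mathbf O,\mathbf P\}$.
In $\mathbf O$, a non-first occurrence commutes with every occurrence of a multiple letter.
This fact or $\Theta_1$ allows us to gather all letters in $\mathbf u$ and $\mathbf v$.
After applying the rigid identities $\mathbf u[x]\approx\mathbf v[x]$, each block of $\mathbf v$ is a permutation of the islands in the corresponding block of $\mathbf u$.
By induction on the number of inversions, it remains to interchange adjacent islands $x^a,y^b$ of $\mathbf u$ that have the opposite order in $\mathbf v$.

In $\mathbf P$, the system $\Sigma$ does this if $x$ and $y$ share another block.
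Otherwise the swap identity $\mathbf u[x,y]\approx\mathbf v[x,y]$ does it.
In $\mathbf O$, the islands commute unless both contain first occurrences.
In that case the islands of $x$ and $y$ in each later block move freely.
So $\mathbf u[x,y]\approx\mathbf v[x,y]$ is equivalent in $\mathbf O$ to a swap identity with $\mathbf g$ empty, and this identity performs the interchange.

Let $\mathbf B=\mathbf J$.
Both $\xi$ and $\xi^\delta$ are swap identities, and $\mathbf J\{\xi\}\subseteq\mathbf P$ and $\mathbf J\{\xi^\delta\}\subseteq\mathbf P^\delta$ by Lemma~\ref{L: general}(iii).
So we may assume that $\mathbf U$ violates both, and hence violates $x^2t\approx tx^2$.
If $\mathbf u[x]\ne\mathbf v[x]$, then on at least one side $x$ is non-local or has at least three occurrences.
On that side $x$ can be gathered, by Lemma~\ref{L: sigma3} and $\Theta_2$, and $\mathbf u[x]\approx\mathbf v[x]$ can be applied.
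Thus we may assume that corresponding blocks have the same multiplicities.

By Lemma~\ref{L: sigma3}(iii), it remains to interchange two consecutive first occurrences, or two consecutive last occurrences, that lie in one block of $\mathbf u$ and have the opposite order in $\mathbf v$.
We may assume that they are adjacent.
If $\Sigma$ does not apply, then the two letters share no other block, and one of them, $y$, occurs once in this block.
Let the other, $x$, occur there $c$ times.
Modulo $\sigma_3$, the identity $\mathbf u[x,y]\approx\mathbf v[x,y]$ is a swap identity that interchanges $x^c$ and $y$.
There are three cases.
\begin{itemize}
\item If $x$ is not local, gather $x$ and $y$ and apply this identity.
\item Let $x$ be local and $c\ge3$. For first occurrences, $\Theta_2$ performs the interchange. For last occurrences, use $\Theta_2$ to gather $x$ at its last occurrence, gather $y$, apply the swap identity, and move the first $x$ back.
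\item Let $x$ be local and $c=2$. The swap identity is equivalent to neither $\xi$ nor $\xi^\delta$, so $y$ has at least three occurrences and $\Xi$ applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Finiteness conditions within the basic varieties}

For $\mathbf O$, the next statement follows from~\cite{Lee}, and its part concerning rigid identities is contained in Volkov's paper~\cite{Volkov}.

\begin{proposition}
\label{P: DCC}
Every basic variety satisfies the DCC.
\end{proposition}

\begin{proof}
Suppose that $\mathbf U_1\supsetneq\mathbf U_2\supsetneq\cdots$ lie in a basic variety.
By Proposition~\ref{P: elementary} and duality, we may choose rigid or swap identities $\varepsilon_j$ that hold in $\mathbf U_{j+1}$ and fail in $\mathbf U_j$.

Call $(e_0,\dots,e_r)$ \textit{reducible} for $\mathbf U_j$ if $\mathbf U_j$ satisfies~\eqref{rigid} for some lexicographically smaller $(f_0,\dots,f_r)$.
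Substitutions for simple letters and multiplications show that the reducible sequences form an upward closed set in the order of Lemma~\ref{L: Higman}.
If $\varepsilon_j$ is rigid, replace each side by the least sequence of the same length equivalent to it in $\mathbf U_j$.
The greater of the two results is reducible for $\mathbf U_{j+1}$ and not for $\mathbf U_j$.
So only finitely many $\varepsilon_j$ are rigid.

Pass to a subsequence of swap identities in which $a_j$, $b_j$ and the exponent sequences of $\mathbf g_j$ and $\mathbf h_j$ are non-decreasing.
For $i<j$, the identity $\varepsilon_i$ makes $x^{a_i}$ and $y^{b_i}$ commute anywhere between $\mathbf g_j$ and $\mathbf h_j$.
If the $b_j$ are bounded, we may take them constant.
Some $a_j$ is a sum of earlier terms, so $\varepsilon_j$ follows from earlier identities, a contradiction.

Let $b_j\to\infty$.
Passing to a subsequence again, assume that $a_j\equiv a_i\pmod{a_h}$ and $b_j\equiv b_i\pmod{b_h}$ whenever $h<i\le3$ and $i\le j$.
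Let $j>3$.
Then $a_j$ is the sum of $a_i$ and a non-negative multiple of $a_h$, so $x^{a_j}$ commutes with $y^{\operatorname{lcm}(b_h,b_i)}$.
The greatest common divisor of these three exponents equals the least common multiple of the three numbers $\gcd(b_h,b_i)$, and this divides $b_j$.
So, for large $j$, the number $b_j$ is a sum of such exponents.
Then $\varepsilon_j$ follows from $\varepsilon_1,\varepsilon_2,\varepsilon_3$, a contradiction.
\end{proof}

Identities like $\alpha_n$ and $\lambda_n$ play a similar role for aperiodic Cross varieties in~\cite{GLZ,Gusev-26}.

\begin{proposition}
\label{P: small}
For a subvariety $\mathbf V$ of a basic variety, conditions \textup{(i)--(iii)} of Theorem~\ref{T: small} are equivalent.
\end{proposition}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is trivial.
Whenever $\pi_n$ holds, we write $\mathbf e:=x^n$ and $\mathbf f:=y^n$.
We shall use the following observation.
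\begin{itemize}
\item[$(\dagger)$] Modulo $\pi_n$, an identity~\eqref{rigid} with $e_i=0<f_i$ for some $i$ implies $\alpha_n$.
\end{itemize}
To see this, keep only the two simple letters around the $i$th block (adjoining a new one if this block is at an end), substitute $\mathbf e$ for $x$, and multiply by $\mathbf e$ at both ends.

\smallskip
(ii) $\Rightarrow$ (iii).
The variety of all commutative monoids violates the ACC, so $\mathbf V$ satisfies some $\pi_n$.
Let $\nu_{k,n}$ be the identity $\nu_n$ with $k$ factors in each product.
The varieties $\mathbf V\{\nu_{k,n}\}$ ascend, so they coincide from some $k\ge n$ on.
Suppose that $\nu_{k,n}$ fails in $\mathbf V$.
Then $\mathbf V$ is neither commutative nor completely regular.
For arbitrarily large $k'$, the identity $\nu_{k',n}$ applies non-trivially to some word equivalent to the left side of $\nu_{k,n}$.
Hence one of these words has a block $x^c$ with $c\ge n$.
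A factor $x^n$ can be added to this block, and therefore to the same block of the left side.
So $\nu_{2k,n}$ holds in any case.
Replacing $n$ by a multiple, we obtain $\pi_n$ and $\nu_n$.

If $\alpha_n$ holds, we are done, so let it fail.
Then $\mathbf V$ is not commutative.
It is not completely regular either: completely regular subvarieties of $\mathbf O$ and $\mathbf O^\delta$ satisfy $\alpha_n$, and those satisfying $\Sigma$ are commutative, because $\Sigma$ implies $(xy)^j\approx(yx)^j$ for $j\ge2$.
By $(\dagger)$, corresponding blocks of equivalent words contain the same letters.
If $\lambda_k$ and $\lambda_k^\delta$ hold for some $k$, we are done after enlarging $n$.
By duality, assume that every $\lambda_k$ fails.

The varieties $\mathbf V\{\lambda_k\}$ coincide from some $k$ on.
Let $\mathbf u$ be the left side of this $\lambda_k$.
For arbitrarily large $k'$, the identity $\lambda_{k'}$ applies non-trivially to a word $\mathbf w$ equivalent to $\mathbf u$.
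Then $x$ and $y$ alternate at least $k'$ times in $\mathbf w$.
Only the first block of $\mathbf w$ contains both letters, so we may assume that they alternate at least $2n+4$ times in that block.
Now $\mathbf u[x]\approx\mathbf w[x]$ yields $\mathbf u[x]\approx x^n\mathbf u[x]$, which implies $\gamma_n$.
If $\mathbf V\subseteq\mathbf O$, the third system in~\eqref{four} holds.

Since $\sigma_1$ implies $\lambda_1$, the only other possibility is that $\mathbf V$ satisfies $\Sigma$.
Put $\mathbf k_j:=\prod_{i=1}^js_i\mathbf et_i\mathbf f$.
Substituting $\mathbf e,\mathbf f$ for $x,y$ in $\mathbf u\approx\mathbf w$ and using $\Sigma$, we get $\mathbf{ef}\,\mathbf k_k\approx\mathbf{efef}\,\mathbf k_k$.
Hence, by $\gamma_n$ and $\Sigma$,
\[
xy\,\mathbf k_k\approx x\mathbf{ef}y\,\mathbf k_k\approx x\mathbf{efef}y\,\mathbf k_k\approx\mathbf{ef}xy\mathbf{ef}\,\mathbf k_k.
\]
Interchanging $x$ and $y$ gives $yx\,\mathbf k_{k+1}\approx\mathbf{fe}yx\mathbf{fe}\,\mathbf k_{k+1}$.
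As $\Sigma$ implies $\mathbf{ef}xy\mathbf{ef}\approx\mathbf{fe}yx\mathbf{fe}$, we obtain $xy\,\mathbf k_{k+1}\approx yx\,\mathbf k_{k+1}$.
Together with $\nu_n$, this gives $\lambda_{k+1+2n}$, a contradiction.

\smallskip
(iii) $\Rightarrow$ (i).
By duality, assume that $\mathbf V\subseteq\mathbf B\in\{\mathbf O,\mathbf P,\mathbf J\}$ and that one of the first three systems in~\eqref{four} holds, with $\mathbf B=\mathbf O$ for the third.
Exponents can be taken below $2n$.
So it suffices to bound the number of blocks in the identities required by Proposition~\ref{P: elementary}.

\smallskip
\noindent\textit{Swap identities.}
Take a swap identity of the permitted form that has the fewest blocks among those equivalent to it in $\mathbf V$.
It has no empty blocks.
We consider $\mathbf h$; the argument for $\mathbf g$ is dual.
Call a block of $\mathbf h$ \textit{deep} if it contains none of the first $n$ and none of the last $n$ occurrences of $x$ or of $y$ in $\mathbf h$.
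At most $4n$ blocks are not deep.

By $\nu_n$, a positive exponent in a deep block matters only modulo $n$.
So it can be changed reversibly by a substitution for a neighbouring simple letter.
Thus we may assume that each deep block is $\mathbf e$, $\mathbf f$ or, when $\mathbf B=\mathbf O$, $\mathbf{ef}$.
If the alphabets of two adjacent deep blocks are comparable, deleting the simple letter between them gives an equivalent shorter identity.
Hence, if $\mathbf h$ has very many blocks, it contains a long run of blocks alternating between $\mathbf e$ and $\mathbf f$.

If $\alpha_n$ holds, a block in this run can be erased, contrary to minimality.
If $\lambda_n$ holds, the identity holds in $\mathbf V$.
In the third case it is equivalent to $\mathbf{ef}\approx\mathbf{fe}$.
Indeed, substituting $\mathbf e,\mathbf f$ for $x,y$ and deleting the simple letters gives $\mathbf{ef}\approx\mathbf{fe}$ in $\mathbf O$.
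Conversely, $\mathbf{ef}\approx\mathbf{fe}$ and $\gamma_n$ give
\[
x^ay^b\mathbf h\approx\mathbf{ef}x^ay^b\mathbf h\approx\mathbf{fe}y^bx^a\mathbf h\approx y^bx^a\mathbf h.
\]

\smallskip
\noindent\textit{Rigid identities.}
Let $\mathbf U\subseteq\mathbf V$.
Let $\mathbf U'$ be defined within $\mathbf V$ by the rigid identities of $\mathbf U$ with $r\le8n+10$.
We show by induction on $r$ that every identity~\eqref{rigid} of $\mathbf U$ holds in $\mathbf U'$.

The residues $d$ modulo $n$ for which $\mathbf U$ satisfies
\[
\mu_d\colon x^{n+d}tx^n\approx x^ntx^{n+d}
\]
form a group $D$, and these identities hold in $\mathbf U'$.
Keeping only $t_i$ in~\eqref{rigid} and multiplying by powers of $x$ shows that $\sum_{j<i}(e_j-f_j)\in D$.
So $e_i-f_i\in D$ for $0<i<r$.

Let $r>8n+10$.
Now call $i$ \textit{deep} if $0<i<r$ and, on each side, the $i$th block contains none of the first $n$ and none of the last $n$ occurrences of $x$.
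At most $4n+2$ indices are not deep, and positive exponents with deep indices matter only modulo $n$.
If $e_i=f_i=0$ for some $0<i<r$, the identity is equivalent to a shorter one.
Assume that this does not happen.

Suppose that $\mathbf U$ violates $\alpha_n$.
Take deep indices $i-1$ and $i$.
The four corresponding exponents are positive by $(\dagger)$.
Applying a suitable $\mu_d$ to these two blocks on the left side, we achieve $e_i=f_i$.
Substitute $x^j$ for $t_i$, where $n$ divides $j+e_i$.
In $\mathbf V$, this amounts to removing $t_ix^{e_i}$ from both sides.
The shorter identity holds in $\mathbf U'$ and implies the original one.

Suppose that $\mathbf U$ satisfies $\alpha_n$; then so does $\mathbf U'$.
Up to interchanging the sides, there are deep indices $h<i<j$ such that $e_h,e_i,e_j>0$ and $f_h,f_i,f_j$ are all zero or all positive.
Applying a suitable $\mu_d$ to the blocks $h$ and $i$, we achieve $e_i\equiv f_i\pmod n$.
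If $f_i>0$, a reversible substitution for $t_i$ makes both exponents divisible by $n$.
Now $\alpha_n$ erases the $i$th block on both sides, and the induction hypothesis applies.
\end{proof}

\subsection{A variety with the ACC}

Let $G$ be a finite group whose exponent divides $m\ge2$.
Let $\mathbf W(G)$ be defined by~\eqref{half}, by
\begin{equation}
\label{W}
x^myty\approx yx^mty,\qquad\alpha_m,
\end{equation}
and by the identities $c_C\approx1_C$ for all laws $c$ of $G$.
In this variety, a word in $k$ letters is a product of at most $k$ first occurrences and of group words between them.
So $\mathbf W(G)$ is locally finite.

\begin{proposition}
\label{P: W}
The variety $\mathbf W(G)$ satisfies the ACC and has finitely many aperiodic subvarieties.
\end{proposition}

\begin{proof}
The variety $\mathbf W(G)\cap\mathbf C_m$ is small by the Oates--Powell theorem and Theorem~\ref{T: groups}, whose proof in Section~\ref{S: proof} is independent of this subsection.
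So it suffices to consider subvarieties $\mathbf U$ that violate $xyx\approx x^{m+1}yx$.
They are neither commutative nor completely regular.

\smallskip
\noindent\textit{Step }1: \textit{a normal form.}
A \textit{head} of a word is the first occurrence of a multiple letter that is not repeated in the same block.
Let $C_i$ be the set of letters that have a non-first occurrence in a block with index at most $i$, and also one in a block with index at least $i$.
By~\eqref{half} and~\eqref{W}, the word $1_{C_i}$ can be inserted anywhere in the $i$th block.
So this block can be written as
\[
y_1^{a_1}\cdots y_k^{a_k}\,b,\qquad y^a:=aya^{-1},
\]
where $y_1,\dots,y_k$ are its heads and $a_1,\dots,a_k,b$ are group words over $C_i$.

Let $\mathbf U$ satisfy $\mathbf u\approx\mathbf v$, and let $x$ be multiple and $t$ simple.
The number of $x$'s before $t$, counted up to $2$, is the same on both sides.
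Indeed, a discrepancy between $0$ and a positive number yields $tx^m\approx x^mtx^m$.
A discrepancy between $1$ and a greater number yields $xtx^m\approx x^{m+1}tx^m$.
With~\eqref{half}, either identity gives $xyx\approx x^{m+1}yx$.
So corresponding blocks have the same heads.
The sets $C_i$ agree too, unless $\mathbf U$ satisfies $x^mt\approx x^mtx^m$.
In that case we use this identity to append $x^m$ to both sides for every multiple $x$, and the sets $C_i$ then agree.

\smallskip
\noindent\textit{Step }2: \textit{reduction to special identities.}
Call an identity \textit{special} if it has one of the forms
\begin{align*}
a\,t_1g_1\cdots t_sg_s&\approx a'\,t_1g_1'\cdots t_sg_s'&&(0\le s\le2),\\
ayb\,t_1g_1\cdots t_sg_s&\approx a'yb'\,t_1g_1'\cdots t_sg_s'&&(1\le s\le2).
\end{align*}
Here $a,b,a',b'$ are group words over a set $D_0\not\ni y$, the words $g_j,g_j'$ are group words over a set $D_j$, and $D_0\supseteq D_1\setminus\{y\}\supseteq\dots\supseteq D_s\setminus\{y\}$.
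Let $\mathbf U'$ be defined within $\mathbf W(G)$ by the special identities of $\mathbf U$ and the identities of $\mathbf U$ in at most nine letters.
We claim that $\mathbf U'=\mathbf U$.

Take $\mathbf u\approx\mathbf v$ as in Step~1, and suppose that the blocks before the $i$th coincide.
It suffices to make the $i$th blocks coincide in $\mathbf U'$, changing otherwise only the group words in later blocks.

Let $Y$ be a set of at most two heads of the $i$th block.
Delete all multiple letters outside $C_i\cup Y$, substitute $x^{m+1}$ for each $x\in C_i$, and delete $t_1,\dots,t_i$.
The common prefix becomes a group word over $C_i$, which we cancel.
Finally, delete each $t_j$ with $j>i+1$, unless a letter of $Y$ lies in $C_j\setminus C_{j-1}$.
We obtain an identity of $\mathbf U$ of the form
\begin{equation}
\label{move}
\mathbf b\,t_1g_1\cdots t_sg_s\approx\mathbf b'\,t_1g_1'\cdots t_sg_s',\qquad s\le|Y|+1.
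\end{equation}
Here $\mathbf b$ and $\mathbf b'$ are the two $i$th blocks with the heads outside $Y$ deleted.
The words $g_j,g_j'$ are group words over $D_j=C_{i_j}\cap(C_i\cup Y)$, for some $i<i_1<\dots<i_s$.
Call any identity of this shape, with these sets $D_j$, a \textit{move} from $\mathbf b$ to $\mathbf b'$.
We may insert $g_jg_j^{-1}$ in the block $i_j$.
Therefore a move replaces a factor $\mathbf b$ of the $i$th block by $\mathbf b'$, at the cost of changing only later group words.

For $|Y|\le1$, the move~\eqref{move} is special.
With $Y=\emptyset$ we equalize the final factors $b$ of the two blocks.
This factor can then be cancelled from later moves by a substitution for $t_1$.
With $Y=\{y\}$ we equalize the conjugators of $y$, for each head $y$ in turn.
It remains to interchange adjacent factors $y^a$ and $z^c$ that have the opposite order in $\mathbf v$.
The set $Y=\{y,z\}$ provides such a move in $\mathbf U$, and we must find one in $\mathbf U'$.
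Conjugating, we may assume that $a=1$.

In this move, delete the letters of $C_i$ and all simple letters except $t_1$, and replace $y,z$ by $y^{m+1},z^{m+1}$.
Multiplying by inverses gives $[y,z]\,t\,1\approx1\,t\,g$, in group words over $\{y,z\}$.
Deleting $t$ shows that we may take $g=[y,z]$.
This identity has three letters, so it holds in $\mathbf U'$.
It follows that, in $\mathbf U'$, the word $z^c$ depends on $c$ only modulo the commutator subgroup.

Divide $C_i$ into at most four classes according to which of the nested sets $D_j\cap C_i$ contain a letter.
Modulo commutators, $c=\prod_jw_j^{d_j}$, where $w_j$ is a word in the $j$th class whose exponent sums have greatest common divisor $1$.
Substitute powers of a new letter $x_j$ for the letters of the $j$th class, in such a way that $w_j\mapsto x_j$.
The move becomes an identity in at most $4+2+3=9$ letters, which holds in $\mathbf U'$.
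Now substitute $w_j$, as a group word over the whole $j$th class, for $x_j$.
This gives the required move in $\mathbf U'$ and proves the claim.

The identity $x^2\approx x^3$ implies all special identities in $\mathbf W(G)$.
So an aperiodic $\mathbf U$ is determined by its identities in nine letters.
By local finiteness, there are finitely many such $\mathbf U$.

\smallskip
\noindent\textit{Step }3: \textit{ascending chains.}
Along an ascending chain, the identities in nine letters stabilize.
It remains to treat the special ones.
Fix one of their finitely many \textit{shapes}: the form, the number $s$, and the set of indices $j$ with $y\in D_j$.
We consider the second form; for the first, omit $y$ and $b$.
Divide $D_0$ into $s+1$ classes according to the last $D_j$ containing a letter.
Adding dummy letters gives an equivalent identity, so we may assume that the $j$th class is $\{x_{j1},\dots,x_{jk}\}$ for a common $k$.

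Let $\Gamma_k$ be the direct product of the relatively free groups of $\var G$ on the sets $D_0,D_0,D_1,\dots,D_s$.
Encode $(a,b,g_1,\dots,g_s)\in\Gamma_k$ by the word $ayb^{-1}t_1g_1\cdots t_sg_s$.
Left translations of $\Gamma_k$ are realized by multiplying on the left and substituting for the $t_j$.
So the equivalence induced by $\mathbf U$ on $\Gamma_k$ is the partition into the cosets of a subgroup $H_k(\mathbf U)$.

Put $A:=G^{s+1}$ and $B:=(G^G)^{s+2}$.
An element of $\Gamma_k$ is faithfully represented by a function $A^k\to B$.
Its $i$th argument gives the values of $x_{0i},\dots,x_{si}$, and its value lists the $s+2$ coordinates as functions of the value of $y$.
Substitutions $x_{ji}\mapsto x_{j\,\tau(i)}$, followed by adding dummy letters, show that $(H_k(\mathbf U))_{k\ge1}$ is a clonoid.
It decreases as $\mathbf U$ increases.
By Lemma~\ref{L: AM} it stabilizes, and so the chain stabilizes by Step~2.
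\end{proof}

\subsection{A descending chain}

Commutators are $[a,b]=a^{-1}b^{-1}ab$ and are left-normed.
Put
\[
c_k:=\bigl[\,[h_1,h_2]^3,\ [h_1,g_1,\dots,g_k]\,\bigr]^2.
\]

\begin{lemma}
\label{L: pairs}
Let $G=\mathrm{GL}(2,3)$.
The values of $c_k$ are central in every group of $\var G$.
For each $N\ge1$ there are finite groups $H_N\le G_N\in\var G$ such that the condition
\begin{equation}
\label{pair}
c_k=1\quad\text{for all }g_1,\dots,g_k\in G_N\text{ and }h_1,h_2\in H_N
\end{equation}
holds for $k<N$ and fails for $k=N$.
\end{lemma}

\begin{proof}
Consider the normal series $Z<Q<S<G$, where $Z=\{\pm1\}$, $Q$ is the quaternion group and $S=\mathrm{SL}(2,3)$.
The group $G/Q$ is symmetric of degree $3$, and the elements of $S\setminus Q$ act on $Q/Z$ without non-trivial fixed points.
We have $[h_1,h_2]^3\in Q$, so $c_k$ takes its values in $Z$.
This proves the first statement.

Let $\chi\colon G\to\mathbb F_2$ be the homomorphism with kernel $S$, and let $h_1,h_2\in S$.
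Modulo $Q$, the element $[h_1,g_1,\dots,g_k]$ equals $h_1$ if all $\chi(g_i)=1$, and equals $1$ otherwise.
For $q\in Q$, the element $[q,b]^2$ depends only on $b$ modulo $Q$.
Hence
\[
c_k=\kappa^{\chi(g_1)\cdots\chi(g_k)},\qquad\text{where }\kappa=[[h_1,h_2]^3,h_1]^2\in Z.
\]
If $h_1$ has order $3$ and $h_2\in Q\setminus Z$, then $\kappa=-1$.

Take the group of all functions $g\colon\mathbb F_2^N\to G$ for which $\chi\circ g$ is linear.
Let $G_N$ be its quotient by the central subgroup of $Z$-valued functions whose values have product $1$.
Let $H_N$ be the image of the constant $S$-valued functions.
By the formula above, \eqref{pair} holds if and only if, for any linear forms $\ell_1,\dots,\ell_k$ on $\mathbb F_2^N$, the system $\ell_1(v)=\dots=\ell_k(v)=1$ has an even number of solutions.
This is true for $k<N$ and false for $k=N$.
\end{proof}

\begin{proposition}
\label{P: not DCC}
For $G=\mathrm{GL}(2,3)$ and $m=24$, the variety $\mathbf W(G)$ violates the DCC.
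\end{proposition}

\begin{proof}
Regard $G_N$, $\{p\}$ and $\{q\}$ as levels $0$, $1$ and $2$ of their disjoint union.
Let $M_N$ consist of the following partial injections of this set, acting on the right:
\begin{itemize}
\item[(1)] for $h\in H_N$, right translation of $G_N$ by $h$, fixing $p$ and $q$;
\item[(2)] for $g\in G_N$, right translation of $G_N$ by $g$, fixing $p$ and undefined at $q$;
\item[(3)] for $a\in G_N$, the map $y_a=\{a\mapsto p,\ q\mapsto q\}$;
\item[(4)] the maps with a one-point domain that raise the level;
\item[(5)] the map $f=\{q\mapsto q\}$ and the empty map.
\end{itemize}
This set is closed under composition.
It is a monoid with commuting idempotents, and its maximal subgroups are $H_N$, $G_N$ and two trivial groups.

We check that $M_N\in\mathbf W(G)$.
No map lowers the level, so $xyx$ is empty when $x$ has type (4).
If $x=y_a$, then $x^{m+1}=f$, and $y_a$ agrees with $f$ above level $0$.
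The remaining elements lie in subgroups.
So~\eqref{half} holds.
Every element not of type (4) commutes with all four idempotents, which gives the first identity in~\eqref{W}.
The domain of each idempotent is a union of consecutive levels, which gives $\alpha_m$.

Regard $c_k$ as a group word over its letters and consider
\[
\varepsilon_k\colon\quad c_k\,y\,t\,h_1^mh_2^m\,y\approx y\,c_k\,t\,h_1^mh_2^m\,y.
\]
Let $k<N$.
If $y$ is evaluated at an element of type (4), both sides are empty.
If it is evaluated in a subgroup, it commutes with the value of $c_k$, by Lemma~\ref{L: pairs} and Subsection~\ref{SS: group words}.
Let $y=y_a$.
Then the last $y$ can act only at $q$.
So both sides are empty unless $h_1^m$ and $h_2^m$ fix $q$.
In that case either the value of $c_k$ has type (5), or it is a translation and $h_1,h_2$ have type (1).
By~\eqref{pair}, this value is idempotent in both cases, and so it commutes with $y_a$.
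Thus $M_N$ satisfies $\varepsilon_1,\dots,\varepsilon_{N-1}$.

Now choose $g_i$ of type (2) and $h_1,h_2$ of type (1) with $c_N\ne1$.
Put $y=y_1$ and $t=\{p\mapsto q\}$.
The right side of $\varepsilon_N$ maps $1\in G_N$ to $q$, whereas the left side is undefined there.
Hence the varieties $\mathbf W(G)\{\varepsilon_1,\dots,\varepsilon_N\}$ form a strictly descending chain.
\end{proof}

\section{Proof of the main results}
\label{S: proof}

\begin{proof}[Proof of Theorems~\ref{T: small} and~\ref{T: DCC}]
By Propositions~\ref{P: DCC} and~\ref{P: small}, it suffices to show that a variety $\mathbf V$ with property (a) or (b) that is not wild lies in a basic variety.
If $xyx$ is an isoterm, this is Proposition~\ref{P: basic}.
So let $\mathbf V$ satisfy a non-trivial identity $xyx\approx\mathbf w$.

If $x^2$ is an isoterm, then $\mathbf w\in\{x^2y,yx^2\}$.
The identity $xyx\approx x^2y$ implies $\sigma_2$ and $\sigma_3$, so $\mathbf V$ lies in $\mathbf O$ or $\mathbf O^\delta$.

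Otherwise (b) holds, $\mathbf V$ satisfies $x^2\approx x^{2+m}$ for some $m\ge2$, and $x^m$ is central.
Either $\mathbf V$ satisfies $x\approx x^{m+1}$, or $\mathbf w=x^ayx^b$ with $\max(a,b)\ge2$.
In both cases $\mathbf V\subseteq\mathbf C_m$, contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: groups}]
\textit{Necessity} is clear because $\gr\mathbf V\subseteq\mathbf V$.

\smallskip
\textit{Sufficiency.}
There are finitely many commutative subvarieties of $\mathbf C_m$.
A completely regular subvariety consists of Clifford monoids.
So it is determined by its groups and by whether it contains the two-element semilattice.
It remains to consider the subvarieties $\mathbf U$ of $\mathbf V$ that are neither commutative nor completely regular.

Let $N=N(\mathbf U)\le F$ be the group of laws of $\gr\mathbf U$.
Let $K=K(\mathbf U)$ be the set of all $c\in F$ such that $\mathbf U$ satisfies
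\begin{equation}
\label{K}
c_C\,t\,1_C\approx1_C\,t\,c_C,
\end{equation}
where $t\notin C$.
This does not depend on the choice of $C$ with $c\in F(C)$.
The set $K$ is a fully invariant subgroup containing $N$.
Substituting a group word for $t$ shows that $K/N$ is central in $F/N$.
Let $E(\mathbf U)$ be the set of those among the identities
\[
\alpha_m,\qquad x^mt\approx x^mtx^m,\qquad tx^m\approx x^mtx^m
\]
that hold in $\mathbf U$.
We claim that $\mathbf U$ is defined within $\mathbf C_m$ by $E(\mathbf U)$, the identities $c_C\approx1_C$ for $c\in N$, and the identities~\eqref{K} for $c\in K$.

Let $\mathbf U$ satisfy $\mathbf u_0t_1\mathbf u_1\cdots t_r\mathbf u_r\approx\mathbf v_0t_1\mathbf v_1\cdots t_r\mathbf v_r$.
In $\mathbf C_m$, each occurrence of a multiple letter $x$ can be replaced by $x^{m+1}$.
Suppose that $x$ occurs in $\mathbf v_i$ and not in $\mathbf u_i$.
On the left side, $x$ occurs on both sides of $\mathbf u_i$, only before it, or only after it.
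Delete the other multiple letters and the irrelevant simple letters, substitute $x^m$ for $x$, and multiply by $x^m$.
This shows that the first, second or third identity above, respectively, lies in $E(\mathbf U)$.
That identity inserts $x^m$ in $\mathbf u_i$.
So we may assume that $\mathbf u_i$ and $\mathbf v_i$ are group words over the same set $C_i$.

Multiplying on the left and substituting for the $t_i$, we reach an equivalent identity
\begin{equation}
\label{reduced}
(c_0)_{C_0}\,t_1\,(c_1)_{C_1}\cdots t_r\,(c_r)_{C_r}\approx1_{C_0}\,t_1\,1_{C_1}\cdots t_r\,1_{C_r}.
\end{equation}
Put $C:=\bigcup_iC_i$.
Deleting all simple letters shows that $c_0\cdots c_r\in N$.
Keeping only $t_i$ and multiplying by $1_C$ at both ends then shows that $c_0\cdots c_{i-1}\in K$.
So all $c_i$ lie in $K$.

Write the abelian group $(K\cap F(C))/(N\cap F(C))$ additively.
Deleting a letter $x\in C$ induces an idempotent endomorphism $\partial_x$ of this group, and these endomorphisms commute.
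The projections
\[
p_S:=\prod_{x\in S}(1-\partial_x)\prod_{x\in C\setminus S}\partial_x\qquad(S\subseteq C)
\]
add up to the identity map.
Each $p_S(c_i)$ is represented by an element of $K\cap F(S)$, and it is zero unless $S\subseteq C_i$.
Moreover, $\sum_ip_S(c_i)=0$.
Using~\eqref{K} over the set $S$, move every $p_S(c_i)$ into the first block whose alphabet contains $S$.
There these elements cancel modulo $N$.
Doing this for all $S$ derives~\eqref{reduced} and proves the claim.

Both $N(\mathbf U)$ and $K(\mathbf U)$ are fully invariant subgroups containing the laws of $\gr\mathbf V$, so they correspond to subvarieties of $\gr\mathbf V$.
By the claim, the varieties $\mathbf U$ admit an injective order-preserving map into $L\times L\times\{0,1\}^3$, where $L$ is the subvariety lattice of $\gr\mathbf V$.
Finiteness and each chain condition therefore pass from $L$ to the subvariety lattice of $\mathbf V$.
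\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: example}]
Let $G=\mathrm{GL}(2,3)$, $m=24$ and $\mathbf W:=\mathbf W(G)$.
Statement (i) follows from Propositions~\ref{P: W} and~\ref{P: not DCC}.
Since $\gr\mathbf W=\var G$, statement (ii) follows from Proposition~\ref{P: W} and the Oates--Powell theorem.
The $\mathbf W$-free monoids of finite rank are finite, and they generate an ascending chain of varieties whose join is $\mathbf W$.
By the ACC, one of them generates $\mathbf W$.
It has commuting idempotents and satisfies $xyx\approx xyx^{25}$ by~\eqref{half}.
\end{proof}

\end{document}
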